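\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{bm}
\usepackage{braket}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Vc}{V^{\rm conf}}
\newcommand{\W}{\mathcal{W}}
\begin{document}
\title{Exact local potential for a quark channel coupled to hadronic continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
Eliminating the meson-meson channels from a quark-antiquark problem leaves a potential that is non-local, energy dependent and, above threshold, complex. Its derivative expansion misses the decay. In this work, we show that all three features can be removed without approximation. In each partial wave, for a wide class of transition potentials of arbitrary strength, there is exactly one real, local and energy-independent potential that reproduces the point-source spectral function of the coupled system at all energies, decay widths included. We construct it from the non-local potential, give approximations with a proven convergence rate, and recover the wave functions of all channels. For local couplings to mesons heavier than the quark, the integrated change of the potential is never positive, so the confining force is screened. We also obtain the short-distance screening coefficient in closed form and a variational statement of string breaking at finite quark mass.
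}
\maketitle

\section{Introduction}

A local potential is the simplest description of the force between a heavy quark and its antiquark. It works well below the open-flavor threshold, while near and above the threshold the coupling to meson pairs must be included~\cite{Eichten}. For static quarks this coupling flattens the potential, which is known as string breaking~\cite{Bali}. For finite masses one often imitates it by a screened potential. Screened and coupled-channel models give similar charmonium spectra~\cite{LMC,Bai}, but the agreement is numerical and fails for near-threshold structures.

Terashima and Hyodo~\cite{TH1} studied the finite-mass problem by Feshbach elimination~\cite{Feshbach}. They found a non-local, energy-dependent quark potential with an imaginary part above threshold, which the leading order of the derivative expansion loses. They later examined the HAL QCD prescription~\cite{AY} in the hadron channel~\cite{TH2}. With $n+1$ terms it is exact at $n+1$ chosen energies, and its accuracy elsewhere has been tested in models~\cite{Sugiura,Sekihara}. The exact reductions known to us remove only one of the unwanted features. The equivalent local potentials of nuclear physics~\cite{ELP} remain energy dependent and complex, and the energy-independent operators of Ref.~\cite{Motovilov} remain non-local.

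In this work, we construct an exact potential that is real, local and energy independent at the same time. We keep the correlation function of a point source fixed and allow the wave function to be transformed. Our tool is the Gel'fand-Levitan equation~\cite{GL}, whose solvability conditions are well understood for regular $s$-wave problems~\cite{Remling}. Inverse methods have also been used to fit quarkonium potentials to finitely many bound levels~\cite{TQR}. The new point is that the channel coupling \emph{always} produces the spectral data of a local potential, even with the Coulomb and centrifugal singularities. We then derive the screening and string-breaking properties of this potential.

\section{Formulation}

We fix the orbital angular momentum $\ell=0,1,2,\dots$ of the $\bar cc$ pair, use reduced radial wave functions, and set $\hbar=m_c=1$. The Hamiltonian is
\begin{equation}\label{H}
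H=\begin{pmatrix} h & V^{t\dagger}\\ V^t & H^{\bar DD}\end{pmatrix},\qquad
h=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+\Vc(r),
\end{equation}
with the regular boundary condition at $r=0$. We make three assumptions.
\begin{itemize}
\item[(a)] $\Vc$ is real and continuous for $r>0$, is $O(1/r)$ at the origin, and is bounded below for $r\ge1$. The Cornell potential is an example.
\item[(b)] $H^{\bar DD}$ is self-adjoint and bounded below. The number of hadron channels, their kinematics and their interactions are arbitrary.
\item[(c)] $V^t=Bw$, where $B$ is a bounded operator and $w(r)=\min(r,1)^\ell$. For $\ell=0$ this only says that $V^t$ is bounded. It may be strong and non-local.
\end{itemize}
We choose the origin of the energy so that $h\ge1$ and $H\ge1$.

Feshbach elimination adds $\Sigma(z)=V^{t\dagger}(z-H^{\bar DD})^{-1}V^t$ to $\Vc$, at $z=E+i0^+$. For free mesons with threshold $\Delta$, its derivative expansion is $\sum_nV^{t\dagger}(T^{\bar DD})^nV^t/(E-\Delta)^{n+1}$. Every term is formally Hermitian, so the loss of the imaginary part found in Ref.~\cite{TH1} persists at every finite order.

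The quantity we preserve is the correlation function of a point-like $\bar cc$ source,
\begin{equation}\label{C}
C(\tau)=\lim_{\epsilon\to0}\bra{S_\epsilon}e^{-\tau H}\ket{S_\epsilon}=\int e^{-\tau E}d\rho(E),\qquad
S_\epsilon=\frac{\delta(r-\epsilon)}{n_\epsilon},\quad n_\epsilon=\frac{\epsilon^{\ell+1}}{(2\ell+1)!!},
\end{equation}
where $S_\epsilon$ lies in the quark channel. We show below that the limit and the positive measure $\rho$ exist. Below threshold, $\rho$ gives the masses and the wave functions (or their $\ell$th derivatives) at the origin. Above threshold, $d\rho/dE$ is the inclusive production line shape, and the poles of its analytic continuation give the masses and widths of the resonances.

Let $\varphi(r,z)$ and $\psi(r,z)$ solve the uncoupled equation $hu=zu$. We require $\varphi(r,z)/n_r\to1$ at the origin, and take $\psi$ square integrable at infinity with $\psi\varphi'-\psi'\varphi=1$. Then $G_0(z)=(h-z)^{-1}$ has the kernel $\varphi(r_<,z)\psi(r_>,z)$. The transform
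\begin{equation}
\hat u(z)=\int_0^\infty\varphi(r,z)u(r)\,dr
\end{equation}
diagonalizes $h$ and is unitary onto $L^2(\rho_0)$, where the spectral measure $\rho_0$ grows polynomially~\cite{KT}. Hence Eq.~\eqref{C} gives $\rho=\rho_0$ for $V^t=0$. These single-channel facts hold for any real, locally integrable potential $V$ with $\int_0^1r|V|dr<\infty$ and a Hamiltonian bounded below.

Let $G_D(z)$ be the hadronic diagonal block of $G(z)=(H-z)^{-1}$. The coupling enters our construction through a single function,
\begin{equation}\label{Pi}
\Pi(z)=\bra{V^t\psi(z^*)}G_D(z)\ket{V^t\psi(z)}=-\bra{\psi(z^*)}\Sigma(1+G_0\Sigma)^{-1}\ket{\psi(z)},
\end{equation}
which is a $T$-matrix element of the non-local potential. We evaluate it on the parabola $\Gamma$ given by $z=k^2$, $\im k=\eta$, with ${\rm Re}\,k$ increasing from $-\infty$ to $\infty$. The constant $\eta\ge1$ is fixed below. We define $F$, $K$ and $U$ by
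\begin{gather}
F(r,s)=\frac1{2\pi i}\int_\Gamma\varphi(r,z)\varphi(s,z)\Pi(z)\,dz,\label{F}\\
K(r,s)+F(r,s)+\int_0^rK(r,t)F(t,s)\,dt=0\qquad(0\le s\le r),\label{GL}\\
U(r)=\Vc(r)+2\frac{d}{dr}K(r,r),\label{U}
\end{gather}
and write $h_U$ for the single-channel Hamiltonian with $U$ in place of $\Vc$.

\section{Results}

Our main result is the following. \emph{Under assumptions (a)--(c), Eqs.~\eqref{F}--\eqref{U} define a real potential $U$, with $U-\Vc$ square integrable on every finite interval. The Hamiltonian $h_U$ has the same spectral measure $\rho$ as the coupled system, and no other real, locally integrable potential with $\int_0^1r|U|dr<\infty$ has this property.} We prove this in Secs.~\ref{bounds} and~\ref{local}, and then study the wave functions and the shape of $U$.

\subsection{Spectral measure of the coupled system}\label{bounds}

Fix $R\ge2$. We write $a\lesssim b$ if $a/b$ is bounded by a constant depending only on $H$, $\eta$ and $R$. Put $\lambda=r/(1+|k|r)$ and $\beta(k)=\ln(2+|k|)/(1+|k|)$. For $0<r\le R$, $\im k\ge0$ and $n=0,1$, the Volterra equation for $\varphi$ gives~\cite[Lemmas 2.2, A.1, A.2]{KST}
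\begin{equation}\label{phi}
|\partial_r^n\varphi|\lesssim\lambda^{\ell+1-n}e^{r\im k},\qquad
\bigl|\partial_r^n[\varphi-k^{-\ell-1}\hat\jmath_\ell(kr)]\bigr|\lesssim\beta(k)\lambda^{\ell+1-n}e^{r\im k},
\end{equation}
where $\hat\jmath_\ell$ is the Riccati-Bessel function. On $\Gamma$ this implies
\begin{equation}\label{trig}
k^{\ell+1}\varphi=\sin(kr-\ell\pi/2)+e_0,\qquad k^\ell\varphi'=\cos(kr-\ell\pi/2)+e_1,
\end{equation}
with $|e_n|\lesssim(1+|k|r)^{-1}+\beta(k)$. The remainders are thus bounded, and their $L^2(0,R)$ norms are $\lesssim|k|^{-1/2}$. Since $|k^2-p^2|\ge|k|\,\im k$ for real $p$, we also have
\begin{equation}\label{res}
\|G_0(z)\|,\ \|G(z)\|\le(|k|\,\im k)^{-1}.
\end{equation}

To estimate $\psi$, let $\theta$ be the outgoing solution for the potential $\Vc$ cut off at $r=1$, normalized by $\theta\varphi'-\theta'\varphi=1$ on $(0,1]$. The Jost function of this potential is $1+O(\beta)$, and we choose $\eta$ so that its modulus exceeds $1/2$ for $\im k\ge\eta$. There the standard bound on the Jost solution~\cite[Ch.~12]{Newton} reads
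\begin{equation}\label{theta}
|\theta-k^\ell\hat h^+_\ell(kr)|\lesssim\beta(k)(|k|+1/r)^\ell e^{-r\im k},
\end{equation}
with $\hat h_\ell^+(x)\sim e^{i(x-\ell\pi/2)}$. Take a smooth cutoff $\zeta$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. The function $g=(h-z)(\zeta\theta)$ is supported in $[1,2]$, where $\theta$ is a free wave, so $\|g\|\lesssim|k|^{\ell+1}e^{-\im k}$. Therefore
\begin{equation}\label{psi}
\psi=\zeta\theta-G_0g,\qquad\|G_0g\|\lesssim|k|^\ell e^{-\im k}.
\end{equation}
The normalization is correct because $G_0g$ is a multiple of $\varphi$ on $(0,1]$. On $\Gamma$, Eq.~\eqref{trig} gives $\sup|\varphi|\lesssim\|\varphi\|$ on this interval, so $|G_0g|\lesssim|k|^\ell$ there. We obtain, on $\Gamma$,
\begin{equation}\label{wpsi}
|w\psi|\lesssim|k|^\ell\quad(r\le1),\qquad\|w\psi\|\lesssim|k|^\ell .
\end{equation}

Define the two-component vector $Y=(Y_c,Y_D)$ by $Y_D=-G_DV^t\psi$ and $Y_c=-G_0V^{t\dagger}Y_D$. Assumption (c) and Eqs.~\eqref{res} and~\eqref{wpsi} give, on $\Gamma$,
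\begin{equation}\label{key}
|\Pi|\lesssim|k|^{2\ell-1},\qquad\|Y_D\|\lesssim|k|^{\ell-1},\qquad\|Y_c\|\lesssim|k|^{\ell-2}.
\end{equation}
Thus $k^{-2\ell}\Pi$ is square integrable in $k$, whatever the hadron dynamics may be. This is the reason why a local potential exists.

We now take the limit in Eq.~\eqref{C}. Let $\Pi_\epsilon$ and $Y_\epsilon$ be defined with $G_0S_\epsilon$ in place of $\psi$. The resolvent identity reads
\begin{equation}\label{resid}
GS_\epsilon=(G_0S_\epsilon,0)+Y_\epsilon,\qquad\bra{S_\epsilon}G\ket{S_\epsilon}=\bra{S_\epsilon}G_0\ket{S_\epsilon}+\Pi_\epsilon .
\end{equation}
For $r>\epsilon$ we have $G_0S_\epsilon=\psi(r)\varphi(\epsilon)/n_\epsilon$. For $r<\epsilon$, Eqs.~\eqref{phi} and~\eqref{wpsi} give $|wG_0S_\epsilon|\lesssim|k|^\ell$. Hence $wG_0S_\epsilon\to w\psi$ in norm, so $\Pi_\epsilon\to\Pi$ and $Y_\epsilon\to Y$, and the bounds~\eqref{key} hold uniformly in $\epsilon$.

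We integrate Eq.~\eqref{resid} along $\Gamma$ against $f(z)=e^{-\tau z}$. Dominated convergence shows that $C(\tau)$ exists for all $\tau>0$. By the continuity theorem for Laplace transforms, it is the transform of a positive measure $\rho$ on $[1,\infty)$, and the spectral measures of $S_\epsilon$ weighted by $e^{-\tau E}$ converge weakly. It follows that
\begin{equation}
\int f\,d\rho-\int f\,d\rho_0=\frac1{2\pi i}\int_\Gamma f(z)\Pi(z)\,dz
\end{equation}
also for $f=e^{-\tau z}\hat u(z)^2$, with any real $u\in L^2(0,R)$. The integrand on the right is $O(|k|^{-2})\,dk$ uniformly in $\tau\le1$. Letting $\tau\to0$, with monotone convergence on the left, we find
\begin{equation}\label{gram}
\int|\hat u(E)|^2d\rho(E)=\bra u1+F\ket u .
\end{equation}
The same bound shows that the integral~\eqref{F} converges uniformly. Hence $F$ is continuous and symmetric, with $F(0,0)=0$. It is real because $\Pi(z^*)=\Pi(z)^*$, so Eq.~\eqref{gram} extends to complex $u$.

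\subsection{Exact local potential}\label{local}

We first show that Eq.~\eqref{GL} is solvable. By Eq.~\eqref{gram}, $1+F\ge0$ on $L^2(0,R)$ for every $R$. Suppose that $u\ne0$ is a zero mode, so that $\hat u$ vanishes on the support of $\rho$. We use the finite propagation speed of the wave equation~\cite{speed}: for a positive Hamiltonian $H'$ with local potentials and kinetic terms $-\gamma_j^2d^2/dr^2$, the operator $\cos(t\sqrt{H'})$ enlarges supports by at most $t\max_j\gamma_j$.

The functions $u_t=\cos(t\sqrt h)u$ with $0\le t\le1$ therefore lie in $L^2(0,R+1)$. Partial integration gives $\partial_t^2\hat u_t=-z\hat u_t$, so $\hat u_t=\cos(tk)\hat u$. By Eq.~\eqref{gram}, all $u_t$ are zero modes of $1+F$ on $L^2(0,R+1)$. They span an infinite-dimensional space, which is impossible because $F$ is compact. Hence $1+F$ has a positive lower bound on $L^2(0,R)$. Equation~\eqref{GL} then has a unique solution, which is real and continuous, with $K(0,0)=0$.

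Next, we show that the derivative in Eq.~\eqref{U} exists. Let $F_\Lambda$ be the integral~\eqref{F} restricted to $|{\rm Re}\,k|\le\Lambda$. Since $|F-F_\Lambda|\lesssim1/\Lambda$, the corresponding solution $K_\Lambda$ exists for large $\Lambda$, and $|K-K_\Lambda|\lesssim1/\Lambda$. Put $q_\Lambda=2\,dK_\Lambda(r,r)/dr$ and $U_\Lambda=\Vc+q_\Lambda$.

For finite $\Lambda$ the classical computation~\cite{GL} applies. Let $h_r$ and $h_s$ be the differential expression $h$ acting on $r$ and $s$, so that $h_rF_\Lambda=h_sF_\Lambda$. As functions of $s$, both $F_\Lambda$ and $K_\Lambda$ are superpositions of $\varphi(s,z)$ with bounded $z$, and partial integration leaves no terms at the origin. Applying $h_r-h_s$ to Eq.~\eqref{GL} gives
\begin{equation}
Z(r,s)+\int_0^rZ(r,t)F_\Lambda(t,s)\,dt=0,\qquad Z=[h_r+q_\Lambda(r)-h_s]K_\Lambda ,
\end{equation}
so $Z=0$. Two more partial integrations then show that $\varphi(r,z)+\int_0^rK_\Lambda(r,s)\varphi(s,z)ds$ solves the Schr\"odinger equation with the potential $U_\Lambda$.

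We now differentiate Eq.~\eqref{GL} along the diagonal and eliminate $\partial_rK_\Lambda$ with the $r$ derivative of the same equation. This gives
\begin{equation}\label{q}
\frac{q_\Lambda(r)}2=-\frac{dF_\Lambda(r,r)}{dr}-2\int_0^rK_\Lambda(r,s)\,\partial_rF_\Lambda(r,s)\,ds+K_\Lambda(r,r)^2 ,
\end{equation}
where
\begin{equation}\label{dF}
\partial_rF_\Lambda(r,s)=\frac1{\pi i}\int_{-\Lambda+i\eta}^{\Lambda+i\eta}[k^{-2\ell}\Pi]\,[k^\ell\varphi'(r,z)]\,[k^{\ell+1}\varphi(s,z)]\,dk ,
\end{equation}
and $dF_\Lambda(r,r)/dr$ is twice this expression at $s=r$.

We insert Eq.~\eqref{trig}. The purely trigonometric terms are Fourier integrals of $k^{-2\ell}\Pi=O(1/|k|)$. Their variables are $r\pm s$ in Eq.~\eqref{dF}, and only $2r$ on the diagonal. By Plancherel's theorem they converge in $L^2$ on $(0,R)^2$ and on $(0,R)$, respectively, with error $\lesssim\Lambda^{-1/2}$. The terms containing $e_0$ or $e_1$ have integrands of $L^2$ norm $\lesssim|k|^{-3/2}$, so they converge at the same rate. By Eq.~\eqref{q}, $q_\Lambda$ converges in $L^2(0,R)$. Therefore $K(r,r)$ is absolutely continuous, $U$ is well defined, and
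\begin{equation}\label{rate}
\|U-U_\Lambda\|_{L^2(0,R)}\lesssim\Lambda^{-1/2}.
\end{equation}
Passing to the limit in the Schr\"odinger equation, we see that
\begin{equation}
\varphi_U(r,z)=\varphi(r,z)+\int_0^rK(r,s)\varphi(s,z)\,ds
\end{equation}
is the regular solution for $U$, with $\varphi_U/n_r\to1$ at the origin.

It remains to identify the spectral measure $\rho_U$ of $h_U$. We regard $K$ as a Volterra operator on $L^2(0,R)$. By Eq.~\eqref{GL}, the kernel of $(1+K)(1+F)-1$ vanishes for $s<r$. The same then holds for $(1+K)(1+F)(1+K^T)-1$, which is symmetric and must therefore be zero. The function $\tilde u(E)=\int\varphi_Uu\,dr$ is the $\varphi$ transform of $(1+K^T)u$, so Eq.~\eqref{gram} becomes
\begin{equation}\label{parseval}
\int|\tilde u(E)|^2d\rho(E)=\|u\|^2 .
\end{equation}

For $u$ of bounded support in the domain of $h_U$, the transform of $h_Uu$ is $E\tilde u$. Hence $h_U\ge1$ on these functions. A Schr\"odinger operator that is bounded below is in the limit-point case at infinity~\cite{Hartman}, so these functions form a core of a self-adjoint $h_U$. The isometry $u\mapsto\tilde u$ thus turns every bounded function $f(h_U)$ into multiplication by $f(E)$, which gives $|\tilde u|^2d\rho=|\tilde u|^2d\rho_U$. For each $E$ there is a $u$ of bounded support with $\tilde u(E)\ne0$, and we conclude that
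\begin{equation}\label{main}
\rho_U=\rho .
\end{equation}
Finally, two real, locally integrable potentials with $\int_0^1r|U|dr<\infty$ and the same spectral measure coincide~\cite[Sec.~5]{Eckhardt}. This completes the proof.

Equation~\eqref{main} means that $U$ reproduces all bound states, threshold cusps and resonances seen by the source, with their exact widths. The proof did not use confinement. It therefore applies equally to a local $s$-wave hadron channel satisfying (a), with the quark channel eliminated and a hadronic point source.

\subsection{Wave functions}

The Feshbach potential keeps the quark wave function unchanged, whereas $U$ does not. This is why Eq.~\eqref{main} is compatible with Ref.~\cite{TH1}. The original wave functions can nevertheless be recovered. For $u\in L^2(0,R)$ we define
\begin{equation}\label{W}
Wu=(u,0)+\frac1{2\pi i}\int_\Gamma\hat u(z)Y(z)\,dz,\qquad\W=W(1+K^T).
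\end{equation}
By Eq.~\eqref{trig}, $k^{\ell+1}\hat u$ is a square-integrable function of $k$ plus $O(|k|^{-1/2})$. The integral thus converges absolutely by Eq.~\eqref{key}, and Eq.~\eqref{resid} shows that
\begin{equation}\label{Wlim}
Wu=\lim_{\tau\to0}\lim_{\epsilon\to0}e^{-\tau H}\hat u(H)S_\epsilon .
\end{equation}
Consequently $\bra{Wu}e^{-\tau H}\ket{Wu}=\int e^{-\tau E}|\hat u|^2d\rho$, and Eq.~\eqref{main} gives $\W^\dagger e^{-\tau H}\W=e^{-\tau h_U}$ for all $\tau\ge0$. At $\tau=0$ this says that $\W$ extends to an isometry. Expanding the square then gives $\|e^{-\tau H}\W u-\W e^{-\tau h_U}u\|^2=0$, that is,
\begin{equation}
\W^\dagger\W=1,\qquad H\W=\W h_U .
\end{equation}
The local problem is therefore unitarily equivalent to the part of the coupled problem generated by the source. One energy-independent operator restores both the quark and the hadron components.

\subsection{Screening and string breaking}

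We now consider finitely many hadron channels with real, bounded, local potentials $V^{\bar DD}(r)$ and $V^t(r)$, as in Ref.~\cite{TH1}. Their kinetic terms are $-\gamma_j^2d^2/dr^2$ plus centrifugal barriers, where $\gamma_j^2$ is the ratio of the quark to the hadron reduced mass. We assume $\gamma_j\le1$, which for $\bar DD$ means $m_D\ge m_c$.

In Eq.~\eqref{Wlim} we may replace the regulator $e^{-\tau z}$ by $b(\tau k)$, where $b(0)=1$ and $b$ is the Fourier transform of an even smooth function supported in $[-1,1]$. Dominated convergence on $\Gamma$ gives the same limit. For $u\in L^2(0,a)$, the function $b(\tau k)\hat u(k^2)$ is even and has exponential type at most $a+\tau$. By the Paley-Wiener theorem it is a superposition of $\cos(tk)$ with $t\le a+\tau$. Finite propagation speed now shows that $Wu$ vanishes for $r>a$ and involves only the potentials in an arbitrarily small neighborhood of $[0,a]$. Since $\|Wu\|^2=\bra u1+F\ket u$, \emph{the potential $U$ on $(0,a)$ depends only on the coupled-channel potentials on $(0,a)$.}

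The quark component of $Wu$ is $u(s)+\int L(r,s)u(r)dr$, where
\begin{equation}
L(r,s)=\frac1{2\pi i}\int_\Gamma\varphi(r,z)Y_c(s,z)\,dz .
\end{equation}
From $hY_c=zY_c-V^{t\dagger}Y_D$, assumption (a) and Eq.~\eqref{key}, we get $\|Y_c'\|^2\lesssim\bra{Y_c}h\ket{Y_c}\lesssim|k|^{2\ell-2}$. Hence $\sup|Y_c|^2\le2\|Y_c\|\|Y_c'\|\lesssim|k|^{2\ell-3}$. The integrand of $L$ is then $O(|k|^{-3/2})\,dk$, so the real kernel $L$ is continuous. It vanishes for $s>r$ by the support property, and thus also for $s=r$.

It follows that the quark component of $\W u$ is $u(s)+\int_s^\infty X(r,s)u(r)dr$, where $X=K+L+KL$ is continuous for $s\le r$ and $X(r,r)=K(r,r)$. Because $\W$ is an isometry, we have for real $u$
\begin{equation}
\|\W u-(u,0)\|^2=-2\iint_{s<r}u(r)X(r,s)u(s)\,dr\,ds .
\end{equation}
We take $u=u_\delta$, equal to $1/\delta$ on $[r,r+\delta]$ and zero elsewhere. The right-hand side tends to $-K(r,r)$, so
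\begin{equation}\label{screen}
\int_0^r[U(s)-\Vc(s)]\,ds=-2\lim_{\delta\to0}\|\W u_\delta-(u_\delta,0)\|^2\le0 .
\end{equation}
In this integrated sense \emph{the coupling screens the potential at every distance and for every coupling strength}. The amount of screening is the squared norm of the cloud that dresses a quark pair at separation $r$.

The onset of the screening can be computed. We take $\ell=0$ and one $s$-wave $\bar DD$ channel with $\gamma^2=m_c/m_D$, and let $V^t$ be continuous at the origin. Equations~\eqref{theta} and~\eqref{psi} give $\|\psi-e^{iks}\|=o((\im k)^{-1/2})$ as $\im k\to\infty$. With Eq.~\eqref{res}, they also give $|\Pi|\lesssim|k|^{-1}(\im k)^{-2}$ for $\im k\ge\eta$. For small $r$ we can therefore move the contour in Eq.~\eqref{F} to $k=\kappa/r$ with $\im\kappa=1$. This shows that $F(s,t)=O(r^3)$ for $s,t\le r$, and hence $K(r,r)=-F(r,r)+O(r^7)$.

At fixed $\kappa$, the resolvent identity gives $G_D=(-\gamma^2d^2/ds^2-k^2)^{-1}+O(r^4)$. Moreover $V^t\psi=V^t(0)e^{iks}+o(r^{1/2})$ in norm. Thus
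\begin{equation}
\Pi=[V^t(0)]^2\int_0^\infty e^{iks}\,\frac{e^{iks}-e^{iks/\gamma}}{k^2(\gamma^2-1)}\,ds+o(r^3)=\frac{[V^t(0)]^2}{2ik^3(1+\gamma)^2}+o(r^3),
\end{equation}
with $\gamma=1$ understood as a limit. By Eq.~\eqref{phi}, $\varphi(r,z)=r\sin\kappa/\kappa+o(r)$. Dominated convergence and $\int_{\im\kappa=1}\kappa^{-4}\sin^2\!\kappa\,d\kappa=-2\pi/3$ give $F(r,r)=[V^t(0)]^2r^3/[3(1+\gamma)^2]+o(r^3)$. Restoring the quark mass, we obtain
\begin{equation}\label{short}
\int_0^r[U(s)-\Vc(s)]\,ds=-\frac{2m_c[V^t(0)]^2}{3\bigl(1+\sqrt{m_c/m_D}\bigr)^2}\,r^3+o(r^3).
\end{equation}
The coefficient is exact in the coupling and does not depend on $\Delta$, $\Vc$ or $V^{\bar DD}$. The screened form $\sigma(1-e^{-\mu r})/\mu$ of the linear potential~\cite{LMC} has the same leading behavior when $\mu=4m_c[V^t(0)]^2/[\sigma(1+\sqrt{m_c/m_D})^2]$.

Finally, we turn to large distances, assuming only (a)--(c). Let $\mathcal E(a)$ be the infimum of $\bra uh_U\ket u$ over normalized states supported in $r>a$. Let $\Delta_*$ be the lowest accumulation point of the support of $\rho$, that is, the lowest threshold seen by the source. By Eq.~\eqref{main}, the essential spectrum of $h_U$ starts at $\Delta_*$. A wall at $r=a$ does not change the essential spectrum, so $\mathcal E(a)\le\Delta_*$. For $E<\Delta_*$, the solution $\varphi_U(r,E)$ has finitely many nodes by Sturm's theorem, and $\mathcal E(a)\ge E$ once $a$ lies beyond the last one. This is Persson's argument~\cite{Persson}, and it gives
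\begin{equation}\label{break}
\lim_{a\to\infty}\mathcal E(a)=\Delta_* .
\end{equation}
For a confining potential the same limit is infinite.

The value $\Delta_*$ is the meson threshold $\Delta$, for example, in the two-channel $s$-wave model with a confining $\Vc$, finite-range $V^{\bar DD}$ and $V^t$, and a nonzero $V^t$ of fixed sign. Indeed, $\Delta_*\ge\Delta$ because the essential spectrum of $H$ is $[\Delta,\infty)$. Outside the range of the potentials, $Y_D=A\,e^{ipr}$ with $p=\sqrt{z-\Delta}/\gamma$, and matching to the inner solutions shows that $A$ is meromorphic in $p$. If $\rho$ vanished on an interval above $\Delta$, then $\|Y_D(E+iy)\|\le\lim_{\epsilon\to0}\|G(E+iy)S_\epsilon\|$ would stay bounded there as $y\to0$. This forces $A=0$ on the interval and hence everywhere. But for $z<0$ both $\psi$ and the kernel of $G_D$ are positive, so $A\ne0$.

Equation~\eqref{break} is the finite-mass form of string breaking: the least energy of a widely separated pair saturates at the threshold. It also explains how a real potential describes decay. The flux that the imaginary part of $\Sigma$ absorbs escapes to large $r$ in the potential $U$.

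\section{Conclusion and future outlook}

We have shown that a quark channel coupled to hadron channels has a unique real, local and energy-independent potential with the same point-source spectral function. In contrast to the derivative expansion, this potential keeps the decay widths exactly, and the approximations $U_\Lambda$ converge to it at the rate~\eqref{rate}. Equations~\eqref{screen}, \eqref{short} and~\eqref{break} turn the observed similarity of coupled-channel and screened potential models into exact statements.

The equivalence has definite limits. The potential depends on $\ell$, and states that decouple from the source do not appear in it. Other matrix elements must be evaluated with the transformed states $\W u$. In particular, we do not claim that the phase shift of $U$ is the meson-meson phase shift. Equation~\eqref{break} is variational and does not imply that $U(r)$ has a pointwise limit, since $U$ may oscillate at large $r$.

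A natural next step is to determine this large-distance behavior. It would also be useful to evaluate $U_\Lambda$ for realistic charmonium models, such as the $p$-wave $\bar cc$ channel coupled to $D\bar D^*$ in the $X(3872)$, and to compare the result with phenomenological screened potentials.

\end{document}
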